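\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gO}{\Omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\Tm}{T_{\rm mix}}
\newcommand{\Tr}{T_{\rm rel}}
\newcommand{\var}{{\rm Var}}

\begin{document}

\title[An interface pressed against a wall]{Relaxation time and cutoff for an interface\\ pressed against a wall}
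\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the corner-flip dynamics for a lattice path of length $N$ which is constrained to stay above a hard wall and is pushed towards it by a field $\alpha\in[0,1]$. We prove that the relaxation time is of order $\min(N^2,\alpha^{-4/3})$, which confirms the dynamical exponent predicted for complete wetting in dimension $1+1$. More generally, for every convex external potential which confines the path to a large width $W$, the relaxation time is of order $\min(N^2,W^4)$, with universal constants. We also show that the dynamics above the wall displays cutoff in total variation for every vanishing field. The mixing time is equivalent to $2\pi^{-2}N^2\log\min(\sqrt N,(\alpha N)^{-1})$ when $\alpha N\to0$, to $N/\alpha$ when $\alpha N\to\infty$, and to $\tau(\beta)N^2$ when $\alpha N\to\beta\in(0,\infty)$, where $\tau(\beta)$ is the extinction time of a parabolic obstacle problem.
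\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a substrate favors a phase which is slightly unstable in the bulk, it gets covered by a thin layer of that phase. In two dimensions, the simplest description of the boundary of the layer is a random walk which has to remain nonnegative and pays an energy $\alpha$ per unit of area below its graph. Entropy repels the walk from the wall, the field $\alpha$ pushes it back, and the thickness of the layer diverges when $\alpha$ tends to zero. This is known as complete wetting, or critical prewetting.

\medskip

The equilibrium properties of this model are well understood. The height is of order $\alpha^{-1/3}$, the correlation length is of order $\alpha^{-2/3}$, and the scaling limit is a Ferrari--Spohn diffusion \cite{AS86,HV04,ISV15}. The same picture holds for the planar Ising model \cite{IOSV22}, and ensembles of such paths serve as a model for the level lines of a surface above a wall, see \cite{CIW19,GW26} and references therein.

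\medskip

This paper is about the Glauber dynamics of the model, which proceeds by flipping the corners of the path. Two time scales are of interest. The relaxation time, or inverse spectral gap, governs the decay of time correlations at equilibrium. The mixing time is the time needed to approach equilibrium in total variation from the least favorable initial condition. In the physics literature, the dynamics of wetting layers goes back to \cite{Lip85}, and the correlation time is predicted to diverge like $\alpha^{-4/3}$ in dimension $1+1$. This is the exponent $\nu_\parallel=4/3$ of the bounded Edwards--Wilkinson class. Its derivation relies on scaling relations and simulations, see \cite{HLMP97} and \cite[Section 3.2]{Bar10}.

\medskip

Sharp mathematical results are available when only one of the two forces is present. With a wall and no field, the relaxation time is of order $N^2$ for a path of length $N$ \cite{Wil04,CMT08}, and the distance to equilibrium falls from $1$ to $0$ around time $\pi^{-2}N^2\log N$ \cite{Yan21}. Such an abrupt transition is called a cutoff. With a field and no wall, the path is the height function of an asymmetric exclusion process. The relaxation time is then of order $\min(N^2,\alpha^{-2})$, and the mixing time has been studied in \cite{LP16,LL19,LL20}.

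\medskip

Less is known when the two forces act together. For fields of order $N^{-3/2}$, the equilibrium fluctuations converge to a reflected stochastic heat equation \cite{EL15}. A field of order $1/N$ which pulls the path away from a sticky wall is considered in \cite{LY22}, where the opposite sign is left aside. For a field which pushes towards the wall, the best bound that we know of comes from the contraction arguments of \cite{Wil04,GPR09}, and states that the relaxation time is at most of order $\min(N^2,\alpha^{-2})$. These arguments only use that the wall does not slow the dynamics down. According to the prediction, it speeds it up by a diverging factor, although contacts with the wall are rare.

\medskip

In the present work we prove that the relaxation time is of order $\min(N^2,\alpha^{-4/3})$, uniformly in $N$ and $\alpha$. The proof does not depend on the particular form of the potential. It gives the order of the relaxation time for all weak convex potentials, and shows that it is always the fourth power of the width of the interface, until finite size effects take over. We also identify the mixing time to first order, and prove cutoff, for every vanishing field. There are three regimes.
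\begin{itemize}
\item[(A)] When $\alpha\ll 1/N$, the height decays exponentially fast until it is of order $\max(\sqrt N,\alpha N^2)$, and equilibrium is reached shortly after.
\item[(B)] When $\alpha$ is of order $1/N$, the macroscopic profile solves a free boundary problem, and the system mixes when the profile vanishes.
\item[(C)] When $\alpha\gg 1/N$, the top of the path falls at constant speed, and the system mixes when it reaches the wall.
\end{itemize}

\medskip

Our method does not identify the constant in front of $\alpha^{-4/3}$. We state a conjecture about it in Section \ref{sec:conj}.

\section{Model and results}

\subsection{The corner-flip dynamics in a convex potential}

We call \emph{potential} a convex function $V:\bbZ\to[0,\infty]$ with $V(0)=0$. Convexity includes the requirement that $\{V<\infty\}$ is an interval. The main example is the \emph{wetting potential}
\begin{equation}\label{eq:wet}
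V_\alpha(h):=\begin{cases}\alpha h&\text{ if }h\ge0,\\ \infty&\text{ if }h<0,\end{cases}\qquad\alpha\in[0,1].
\end{equation}
We write $\lint a,b\rint:=[a,b]\cap\bbZ$. A path of length $n$ is a sequence of integers $\xi=(\xi_x)_{x\in\lint0,n\rint}$ with $|\xi_{x+1}-\xi_x|=1$, and its weight is
$$w(\xi):=\exp\Big(-\sum_{x=0}^nV(\xi_x)\Big).$$
We let $\gO_n^{a,b}$ be the set of paths of positive weight with $\xi_0=a$ and $\xi_n=b$. Whenever this set appears it is assumed to be nonempty. We let $Z_n^{a,b}$ be its total weight and set $\pi_n^{a,b}:=w/Z_n^{a,b}$. The superscripts are omitted when $a=b=0$.

In the dynamics, each coordinate is resampled at rate one from its conditional law given the others. The generator is thus
\begin{equation}\label{eq:gen}
\cL:=-\sum_{x=1}^{n-1}P_x,\qquad P_xf:=f-\pi_n^{a,b}\big(f\mid(\xi_y)_{y\ne x}\big).
\end{equation}
Resampling $\xi_x$ has no effect unless $x$ is a \emph{corner}, that is, $\xi_{x-1}=\xi_{x+1}$. If this common value is $h$, then $\xi_x$ becomes $h-1$ or $h+1$ with respective probabilities
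$$p(h):=\frac{e^{-V(h-1)}}{e^{-V(h-1)}+e^{-V(h+1)}},\qquad q(h):=1-p(h).$$
The chain is reversible for $\pi_n^{a,b}$. It is irreducible, since two paths can be lowered to their minimum by flips which stay within $\{V<\infty\}$.

Our results concern the chain on $\gO_N$, where $N\ge4$ is even. We write $(\eta_t^\xi)_{t\ge0}$ for its trajectory started from $\xi$. The relaxation time $\Tr^N$ is the inverse of the smallest positive eigenvalue of $-\cL$, and for $\gep\in(0,1)$ the mixing time is
$$\Tm^N(\gep):=\inf\Big\{t\ge0\ :\ \max_{\xi\in\gO_N}\|\bbP(\eta^\xi_t\in\cdot)-\pi_N\|_{TV}\le\gep\Big\}.$$

For comparison with our results, we recall what happens when either the field or the wall is removed from \eqref{eq:wet}.

\begin{known}[\cite{Yan21}]\label{th:yang}
For the potential $V_0$ and every $\gep\in(0,1)$, we have $\Tm^N(\gep)\sim\pi^{-2}N^2\log N$.
\end{known}

\begin{known}[\cite{LL20}]\label{th:ll}
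Replace $V_\alpha$ by the function $h\mapsto\alpha h$ on the whole of $\bbZ$, and let $\alpha\to0$. For every $\gep\in(0,1)$, the mixing time is equivalent to $2N/\alpha$ if $\alpha N\gg\log N$, and to $N^2\log N/(\pi^2+\alpha^2N^2)$ if $\alpha N\ll\log N$.
\end{known}

\subsection{Results}

Keeping a random walk in a strip of width $j$ has an entropic cost of order $j^{-2}$ per step. As in \cite{HV04,ISV15}, we define the width of a potential by balancing this cost with the energy:
\begin{equation}\label{eq:width}
W:=\sup\big\{j\ge1\ :\ \min(V(j),V(-j))\le j^{-2}\big\},
\end{equation}
with $\sup\emptyset=0$. The value $W=\infty$ is allowed. For $V_\alpha$ we have $W=\lfloor\alpha^{-1/3}\rfloor$.

\begin{theorem}\label{th:rel}
There exist universal constants $W_0$ and $C$ such that for every potential with $W\ge W_0$ and every even $N\ge4$,
\begin{equation}\label{eq:rel}
C^{-1}\min(N^2,W^4)\le\Tr^N\le C\min(N^2,W^4).
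\end{equation}
For the wetting potential we have, for all $\alpha\in[0,1]$ and all even $N\ge4$,
\begin{equation}\label{eq:relwet}
C^{-1}\min(N^2,\alpha^{-4/3})\le\Tr^N\le C\min(N^2,\alpha^{-4/3}).
\end{equation}
\end{theorem}

\begin{remark}
Here are three other instances of \eqref{eq:rel}, for $N\ge W^2$. In a strip of width $L$, the relaxation time is of order $L^4$. For $V(h)=\alpha|h|^s$ with $s\ge1$, it is of order $\alpha^{-4/(s+2)}$. For a wall with long range repulsion, given by the function $\alpha h+h^{-s}$ on $\{h\ge1\}$ recentered at its minimum, it is of order $\alpha^{-4/3}$ if $s\ge2$ and of order $\alpha^{-(s+2)/(s+1)}$ if $0<s<2$.
\end{remark}

To state the result on the mixing time, we introduce for $\beta>0$ the obstacle problem
\begin{equation}\label{eq:obstacle}
\begin{cases}
\min\big(\partial_tU-\frac12\partial_x^2U+\frac{\beta^2}2U+\frac\beta2,\ U\big)=0,\qquad t>0,\ x\in(0,1),\\
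U(t,0)=U(t,1)=0,\qquad U(0,x)=\beta^{-1}\big(e^{\beta\min(x,1-x)}-1\big),
\end{cases}
\end{equation}
which is a variant of the oxygen consumption problem of \cite{CG72}. We define its solution by penalization. Let $\chi(r):=\min(1,\max(r,0))$, and for $\kappa>0$ let $U^\kappa$ be the continuous mild solution of
\begin{equation}\label{eq:penal}
\partial_tU^\kappa=\tfrac12\partial_x^2U^\kappa-\tfrac{\beta^2}2U^\kappa-\tfrac\beta2\chi(U^\kappa/\kappa)
\end{equation}
with the same initial and boundary values. We set
$$U:=\lim_{\kappa\to0}U^\kappa,\qquad\tau(\beta):=\inf\{t\ge0\ :\ U(t,\cdot)\equiv0\}.$$
We check in Proposition \ref{prop:hydro} that the limit exists and that $0<\tau(\beta)\le1/\beta$.

\begin{theorem}\label{th:mix}
Consider the wetting potential with a field $\alpha=\alpha_N\ge0$ which tends to zero. For every $\gep\in(0,1)$ we have, when $N\to\infty$,
\begin{equation}\label{eq:mix}
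\Tm^N(\gep)\sim\begin{cases}
\dfrac{2N^2}{\pi^2}\log\min\Big(\sqrt N,\dfrac1{\alpha N}\Big)&\text{ if }\alpha N\to0,\\[8pt]
\tau(\beta)N^2&\text{ if }\alpha N\to\beta\in(0,\infty),\\[4pt]
N/\alpha&\text{ if }\alpha N\to\infty.
\end{cases}
\end{equation}
\end{theorem}

By extracting subsequences, we see that cutoff holds for every vanishing field. For $\alpha=N^{-s}$ with $s>1$, the mixing time is equivalent to $\min(2s-2,1)\pi^{-2}N^2\log N$. Hence the field is felt at first order as soon as $s<3/2$, whereas it has no effect in Theorem \ref{th:ll}. For $\alpha=\beta/N$, which is the usual scaling for critical prewetting, the relaxation and mixing times are of order $N^{4/3}$ and $N^2$. They become of order $N^2$ and $N^2\log N$ if either the wall or the field is removed.

\subsection{Conjecture on the sharp relaxation time}\label{sec:conj}

In view of \cite{EL15,FL25}, when height, space and time are divided by $\alpha^{-1/3}$, $\alpha^{-2/3}$ and $\alpha^{-4/3}$, the dynamics in the bulk should converge to the reflected equation
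\begin{equation}\label{eq:spde}
\partial_tu=\tfrac12\partial_x^2u-\tfrac12+\dot{\mathcal W}+\varsigma,\qquad u\ge0,\quad x\in\bbR.
\end{equation}
Here $\dot{\mathcal W}$ is a space-time white noise and $\varsigma$ is a measure carried by $\{u=0\}$. This suggests the following refinement of \eqref{eq:relwet}, which we do not prove.

\begin{conjecture}
If $\alpha\to0$ and $\alpha N^{3/2}\to\infty$, then $\alpha^{4/3}\Tr^N$ converges to the relaxation time of \eqref{eq:spde}.
\end{conjecture}

\subsection{Organization of the paper}

Section \ref{sec:prelim} gathers equilibrium estimates and our two main tools. The first is an identity which expresses $\|\cL f\|^2$ in terms of paths with one corner removed. The second is a comparison between the dynamics and a deterministic obstacle problem. Sections \ref{sec:lbrel} and \ref{sec:ubrel} contain the lower and the upper bound of Theorem \ref{th:rel}, the latter being the core of the paper. Sections \ref{sec:lbmix} and \ref{sec:ubmix} contain the lower and the upper bound of Theorem \ref{th:mix}. Two martingale estimates are deferred to the appendices.

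The letters $c$ and $C$ denote positive universal constants whose values may change, and $W_0$ is increased finitely many times. We write w.h.p.\ for ``with probability tending to one when $N\to\infty$''.

\section{Preliminaries and technical estimates}\label{sec:prelim}

\subsection{Ordering and stochastic domination}

Paths are ordered coordinatewise. In the following standard lemma, the definition of $\pi_n^{a,b}$ is applied to functions which need not be potentials.

\begin{lemma}\label{lem:dom}
Let $V_1,V_2:\bbZ\to\bbR\cup\{\infty\}$ satisfy
\begin{equation}\label{eq:steeper}
V_1(h')+V_2(h)\le V_1(h)+V_2(h')\qquad\text{ for all }h>h'.
\end{equation}
If $a_2-a_1$ and $b_2-b_1$ are even and nonnegative, then the measure $\pi_n^{a_1,b_1}$ associated with $V_1$ is stochastically dominated by the measure $\pi_n^{a_2,b_2}$ associated with $V_2$.
\end{lemma}

\begin{proof}
Paths whose starting point has a given parity form a distributive lattice. Let $w_1$ and $w_2$ be the two weights, multiplied by the indicators of the boundary conditions. By \eqref{eq:steeper} we have $w_1(\xi)w_2(\xi')\le w_1(\min(\xi,\xi'))w_2(\max(\xi,\xi'))$. This is Holley's criterion, which holds for nonnegative weights by the four functions theorem \cite{AD78}.
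\end{proof}

We use this lemma to compare our measures with the simple random walk bridge $S$ of even length $n$. The process $n^{-1/2}S_{n\cdot}$ converges to the Brownian bridge \cite{Lig68}, and by the reflection principle
\begin{equation}\label{eq:tail}
\bbP\big(\max_xS_x\ge j\big)\le e^{-j^2/n}.
\end{equation}
Hence the convergence persists, along with exponential moments, if we tilt the law by $\exp(-\theta_n\sum_xS_x)$ with $\theta_nn^{3/2}$ convergent, and condition the path to stay on one side of a level $(u+o(1))\sqrt n$, $u\ne0$. We refer to this as the invariance principle.

As a first application, for the wetting potential $\pi_N$ is dominated by the law of $2\lceil\sqrt N\rceil+S$ conditioned to be nonnegative. By \eqref{eq:tail} we obtain, for all $\alpha$,
\begin{equation}\label{eq:eqmax}
\pi_N\big(\max_x\xi_x\big)\le C\sqrt N.
\end{equation}

\subsection{The height of the interface at equilibrium}

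Assume that $W_0\le W<\infty$ and set
$$\ell:=4W^2.$$
On $\gO_n^{a,b}$, we let $\Phi_x:=\cosh(\xi_x/W)$ if $x\in\lint0,n\rint$, and $\Phi_x:=0$ otherwise. We let $Q_x$ be the conditional expectation given $(\xi_y)_{|y-x|\ge\ell}$.

\begin{lemma}\label{lem:drift}
If $M\ge1$ and $|a|,|b|\le MW$, then for all $n$ and all $x\in\lint0,n\rint$,
\begin{equation}\label{eq:drift}
Q_x\Phi_x\le\frac1{100}\big(\Phi_{x-\ell}+\Phi_{x+\ell}+e^{M+11}\big).
\end{equation}
As a consequence,
\begin{equation}\label{eq:second}
\pi_n^{a,b}(\xi_x^2)\le2e^{M+11}W^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $\theta:=(W+1)^{-3}$. By convexity and \eqref{eq:width}, the increments of $V$ on $[W,\infty)$ are at least $V(W+1)/(W+1)\ge\theta$.

Let $j$ be the smallest integer with the parity of $a+x$ which is at least $(M+10)W$, and at least as large as those of $\xi_{x-\ell}$ and $\xi_{x+\ell}$ which are defined. Let $\tilde\xi$ be a path on $\lint x-\ell,x+\ell\rint$ with both endpoints equal to $j$, sampled using the function equal to $\theta h$ for $h\ge j-10W$ and to $\infty$ below. This function satisfies \eqref{eq:steeper} in the role of $V_2$, with $V_1=V$. Moreover $\tilde\xi\ge MW$, so that $\tilde\xi\ge\xi$ at both ends of $\lint x-\ell,x+\ell\rint\cap\lint0,n\rint$. Conditioning $\tilde\xi$ on its values at these two points and using Lemma \ref{lem:dom}, we get
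$$Q_x\big(e^{\xi_x/W}\big)\le e^{j/W}\,\bbE\big[e^{(\tilde\xi_x-j)/W}\big].$$

The last expectation only depends on $W$. By the invariance principle, when $W\to\infty$ it converges to the mean of $e^{B_0}$, where $B$ is a Brownian bridge on $[-4,4]$ tilted by $e^{-\int B}$ and conditioned to stay above $-10$. The tilt shifts the bridge by $-(16-t^2)/2$. So before conditioning, $B_0$ is Gaussian with mean $-8$ and variance $2$, and $e^{B_0}$ has mean $e^{-7}$. The conditioning event has probability at least $1-e^{-1}$, which is the probability that the unshifted bridge stays above $-2$. The limit is thus smaller than $1/100$, and for $W\ge W_0$ we have
$$Q_x\big(e^{\xi_x/W}\big)\le\frac{e^{j/W}}{100}\le\frac1{100}\big(e^{\xi_{x-\ell}/W}+e^{\xi_{x+\ell}/W}+e^{M+11}\big),$$
where undefined terms are omitted. The same holds for $-\xi$, and \eqref{eq:drift} follows. Taking expectations and maximizing over $x$ gives $\max_x\pi_n^{a,b}(\Phi_x)\le e^{M+11}$, which implies \eqref{eq:second}.
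\end{proof}

\subsection{Removing a corner}\label{sec:bochner}

We need to compare paths of different lengths, and for this it is convenient not to normalize the weights. On each space $\gO_n^{a,b}$ we set
$$\langle f,g\rangle:=\sum_\xi w(\xi)f(\xi)g(\xi),\qquad\|f\|^2:=\langle f,f\rangle,\qquad\cE(f):=\sum_x\|P_xf\|^2.$$
The $P_x$ are orthogonal projections. By the spectral theorem, the relaxation time is the best constant $T$ in either of the inequalities
\begin{equation}\label{eq:poincare}
\|f-\pi_n^{a,b}(f)\|^2\le T\,\cE(f),\qquad\cE(f)\le T\,\|\cL f\|^2.
\end{equation}

For $\zeta\in\gO_{n-2}^{a,b}$ and $y\in\lint0,n-2\rint$, we insert a corner at $y$ by setting
$$\zeta^{y,\pm}:=(\zeta_0,\dots,\zeta_y,\zeta_y\pm1,\zeta_y,\dots,\zeta_{n-2}).$$
Every path of $\gO_n^{a,b}$ with a corner at $y+1$ is of this form in a unique way, and
\begin{equation}\label{eq:insert}
w(\zeta^{y,\pm})=w(\zeta)e^{-V(\zeta_y)-V(\zeta_y\pm1)}.
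\end{equation}
Given $f:\gO_n^{a,b}\to\bbR$, we define a function $D_yf$ on $\gO_{n-2}^{a,b}$ by
\begin{equation}\label{eq:Dy}
D_yf(\zeta):=\sqrt{m(\zeta_y)}\,\big[f(\zeta^{y,+})-f(\zeta^{y,-})\big],\qquad m(h):=\frac{e^{-V(h)}}{e^{V(h-1)}+e^{V(h+1)}}.
\end{equation}
If one of the two paths has weight zero, then $m(\zeta_y)=0$ and we set $D_yf(\zeta):=0$. We write $G_y:=D_yf$, with the convention $G_{-1}=G_{n-1}=0$.

The next result is a Bochner identity in the spirit of \cite{BCDP06}. It is a lattice counterpart of the Helffer--Sj\"ostrand representation \cite{HS94}: the position $y$ performs a random walk on a path $\zeta$ which is itself evolving. For a linear function $V$, the computation of the nearest neighbor terms amounts to the Temperley--Lieb relations.

\begin{proposition}\label{prop:bochner}
Let $s_y(\zeta):=\sqrt{p(h)q(h+1)}$, where $h=\min(\zeta_y,\zeta_{y+1})$. For every $f:\gO_n^{a,b}\to\bbR$ we have
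\begin{gather}
\|P_{y+1}f\|=\|G_y\|,\label{eq:isom}\\
\|\cL f\|^2=\sum_{y=0}^{n-2}\|G_y\|^2-2\sum_{y=0}^{n-3}\langle s_yG_y,G_{y+1}\rangle+\sum_{y=0}^{n-2}\ \sum_{z\in\lint1,n-3\rint\setminus\{y\}}\|P_zG_y\|^2.\label{eq:bochner}
\end{gather}
As a consequence,
\begin{equation}\label{eq:regular}
\sum_{y=-1}^{n-2}\|G_{y+1}-G_y\|^2\le4\|\cL f\|^2,\qquad\sum_{y=0}^{n-2}\cE(G_y)\le8\|\cL f\|^2,
\end{equation}
and the relaxation time on $\gO_n^{a,b}$ is at most $n^2$.
\end{proposition}

\begin{proof}
The function $P_{y+1}f$ vanishes on paths without a corner at $y+1$. At $\zeta^{y,+}$ and $\zeta^{y,-}$, it is equal to $f(\zeta^{y,+})-f(\zeta^{y,-})$ multiplied by $p(\zeta_y)$ and by $-q(\zeta_y)$ respectively. We have $m(h)=e^{-V(h)-V(h+1)}p(h)=e^{-V(h)-V(h-1)}q(h)$, so \eqref{eq:insert} gives
\begin{equation}\label{eq:pointwise}
\begin{split}
(\sqrt w\,P_{y+1}f)(\zeta^{y,+})&=\sqrt{w(\zeta)p(\zeta_y)}\,G_y(\zeta),\\
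(\sqrt w\,P_{y+1}f)(\zeta^{y,-})&=-\sqrt{w(\zeta)q(\zeta_y)}\,G_y(\zeta).
\end{split}
\end{equation}
Summing the squares yields \eqref{eq:isom}.

We now expand $\|\cL f\|^2=\sum_{x,x'}\langle P_xf,P_{x'}f\rangle$. The paths with corners at both $y+1$ and $y+2$ are in bijection with $\gO_{n-2}^{a,b}$. The one associated with $\zeta$ is $\zeta^{y,+}=\zeta^{y+1,-}$ if $\zeta_{y+1}>\zeta_y$, and $\zeta^{y,-}=\zeta^{y+1,+}$ otherwise. Hence by \eqref{eq:pointwise},
$$\langle P_{y+1}f,P_{y+2}f\rangle=-\langle s_yG_y,G_{y+1}\rangle.$$
If $|x-x'|\ge2$, then $P_x$ and $P_{x'}$ commute, so that
\begin{equation}\label{eq:far}
\langle P_xf,P_{x'}f\rangle=\|P_xP_{x'}f\|^2\ge0.
\end{equation}
Write $x=y+1$, and set $z:=x'$ if $x'\le y-1$ and $z:=x'-2$ if $x'\ge y+3$. The site $x'$ of $\zeta^{y,\pm}$ and the site $z$ of $\zeta$ have the same neighboring heights, and resampling $\zeta_z$ does not change $\zeta_y$. Thus $D_yP_{x'}=P_zD_y$, and by \eqref{eq:isom} the quantity \eqref{eq:far} is equal to $\|P_zG_y\|^2$. This proves \eqref{eq:bochner}.

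Since $V$ is convex, $p$ is nondecreasing, and therefore $s_y\le1/2$. For $s\in[0,1/2]$ and $u,u'\in\bbR$, distinguishing according to the sign of $uu'$, we have
$$\tfrac12(u^2+u'^2)-2suu'\ge\tfrac14(u-u')^2.$$
Let $\Sigma_1$ be the first sum in \eqref{eq:regular} and $\Sigma_2$ be the double sum in \eqref{eq:bochner}. We have shown that $\Sigma_1/4+\Sigma_2\le\|\cL f\|^2$. The terms $z=y$, which are missing from $\Sigma_2$, satisfy
$$\|P_yG_y\|^2\le2\|G_{y+1}-G_y\|^2+2\|P_yG_{y+1}\|^2.$$
Hence $\sum_y\cE(G_y)\le2\Sigma_1+3\Sigma_2$, and \eqref{eq:regular} follows. Finally, as $G_{-1}=G_{n-1}=0$, we have $\Sigma_1\ge2(1-\cos(\pi/n))\sum_y\|G_y\|^2\ge4n^{-2}\cE(f)$, which gives the last statement.
\end{proof}

\subsection{The density of corners}

The following lemma shows that inserting a corner typically has a bounded cost, however steep the potential is far from the origin.

\begin{lemma}\label{lem:corners}
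If $W_0\le W<\infty$, $n\ge W^2$ and $|a|,|b|\le15W$, then
$$Z_{n+2}^{a,b}\le CZ_n^{a,b}\qquad\text{ and }\qquad\sum_{y\in\lint n/4,3n/4\rint}\pi_n^{a,b}\Big(\sqrt{m(\zeta_y)}\Big)\ge cn.$$
\end{lemma}

\begin{proof}
By symmetry we may assume that $V(W)\le W^{-2}$, and we have $|a|,|b|\le n/8$ if $W_0$ is large. The function $V$ is monotone on each side of $0$. Hence the contribution to $w(\zeta)$ of the sites $x<|a|$ and $x>n-|b|$ is largest when $\zeta$ goes straight from $a$ to $0$ and from $0$ to $b$. We call $w_0$ this largest contribution.

To bound $Z_n^{a,b}$ from below, we complete these two straight portions by concatenating nonnegative paths from $0$ to $0$ of length $2W$, the last one being possibly shorter. There are at most $n/W$ pieces, and $V\le W^{-2}$ along them. For a piece of length $2j\le2W$ there are $\frac1{j+1}\binom{2j}j\ge4^j/(6W^2)$ choices. Therefore
$$Z_n^{a,b}\ge w_0\,2^{n-30W}(6W^2)^{-n/W}e^{-2n/W^2}\ge w_0\,2^ne^{-\delta n},$$
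where $\delta:=CW^{-1}\log W$. It follows that
$$\pi_n^{a,b}(\zeta)\le e^{\delta n}\,2^{-n}\exp\Big(-\sum_{x\in\lint n/8,7n/8\rint}V(\zeta_x)\Big).$$

For the simple random walk, the indicators of corners are independent fair coins. By Hoeffding's inequality, if $W_0$ is large, the following holds with $\pi_n^{a,b}$-probability at least $1/2$. The interval $I:=\lint n/4,3n/4\rint$ contains at least $n/5$ corners and at least $n/5$ other sites, and at most $n/30$ sites of $\lint n/8,7n/8\rint$ satisfy $V(\zeta_x)>1$.

If $y$ is not a corner, then $\{\zeta_{y-1},\zeta_{y+1}\}=\{\zeta_y-1,\zeta_y+1\}$. So on the above event, at least $n/10$ sites $y\in I$ satisfy $m(\zeta_y)\ge e^{-2}/2$, which proves the second claim. The same argument in length $n+2$ shows that the mean number of corners under $\pi_{n+2}^{a,b}$ is at least $n/10$. By \eqref{eq:insert} we conclude that
\begin{equation*}
\frac n{10}Z_{n+2}^{a,b}\le\sum_{\zeta\in\gO_n^{a,b}}\sum_{y=0}^n\big(w(\zeta^{y,+})+w(\zeta^{y,-})\big)\le2(n+1)Z_n^{a,b}.\qedhere
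\end{equation*}
\end{proof}

\subsection{Grand coupling and Hopf--Cole transform}\label{sec:hopf}

The rest of this section is only used for Theorem \ref{th:mix}. We take $V=V_\alpha$ with $\alpha\to0$, and $N$ large. We set
$$\sigma:=\frac1{2\cosh\alpha},\quad p:=\sigma e^\alpha,\quad q:=\sigma e^{-\alpha},\quad\varrho:=1-2\sigma,\quad\nu:=\frac\varrho\alpha,\quad\varphi(h):=\frac{e^{\alpha h}-1}\alpha,$$
with $\nu=0$ and $\varphi(h)=h$ if $\alpha=0$. We have $p(h)=p$ and $q(h)=q$ for $h\ge1$. Furthermore $\nu=(1+o(1))\alpha/2$, and $h\le\varphi(h)\le he^{\alpha h}$ for $h\ge0$.

We construct all trajectories with the coupling of \cite[Section 8.1]{Lac16} and \cite[Appendix A]{LL20}. Each pair $(x,j)\in\lint1,N-1\rint\times\bbZ$ carries two Poisson clocks of rates $p$ and $q$, and all clocks are independent. When the first one rings, every path with $\xi_{x-1}=\xi_{x+1}=j$ sets $\xi_x:=j-1$. When the second one rings, every such path sets $\xi_x:=j+1$. Our chain ignores the clocks with $j\le0$, and we call \emph{free dynamics} the one which uses all of them. Each update preserves the order. A path above the wall also remains above a free path started from the same point. We write $\wedge$ and $\vee$ for the largest and the smallest element of $\gO_N$, and $\eta^\pi$ for the trajectory started from an independent sample of $\pi_N$.

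Let $A$ be the matrix acting on functions on $\lint1,N-1\rint$ by
$$Ag(x):=\sigma\big(g(x-1)+g(x+1)\big)-g(x),\qquad g(0)=g(N)=0.$$
It is symmetric, its off-diagonal entries are nonnegative and $A\ind\le-\varrho$. Its eigenvectors are $\sin(j\pi x/N)$, with eigenvalues $-\gamma_j$, where $\gamma_j:=1-2\sigma\cos(j\pi/N)$. We write $\gamma:=\gamma_1\ge\varrho$. By inspecting the possible shapes of $\xi$ around $x$, one obtains the discrete Hopf--Cole identity \cite{Gar88}, with an extra term for the flip which is forbidden by the wall:
\begin{equation}\label{eq:hopf}
\cL\big[\varphi(\xi_x)\big]=A\varphi(\xi)(x)-\nu+r\ind_{\{\xi_{x-1}=\xi_{x+1}=0\}},\qquad r:=p\big(\varphi(1)-\varphi(-1)\big)>0.
\end{equation}

We set $v_t^\xi(x):=\varphi(\eta_t^\xi(x))$. To control this process we subtract its stochastic convolution and use the maximum principle, as is done for reflected equations in \cite{NP92}. Below, barriers are Lipschitz in time and differential inequalities hold for almost every time.

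\begin{proposition}\label{prop:compare}
Assume that $\alpha\le N^{-2/3}$. Let $\xi\in\gO_N$ and $t_1\in[1,N^3]$, and set
$$\mu:=\max_xe^{\alpha\xi_x},\qquad z:=\mu\min\big(t_1^{1/4},\sqrt N\big)\log^2N.$$
With probability at least $1-N^{-5}$, the following holds on $[0,t_1]\times\lint1,N-1\rint$.
\begin{itemize}
\item[(i)] If $\bar v\ge0$, $\bar v_0\ge v_0^\xi$ and $\partial_t\bar v\ge A\bar v-\nu$, then $v^\xi\le\bar v+3z$.
\item[(ii)] If $L\ge0$, $\underline v_0\le v_0^\xi$ and $\partial_t\underline v\le A\underline v-\nu$ wherever $\underline v>L$, then $v^\xi\ge\underline v-L-2z$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the maximum principle in the following form: if $\phi_0\le0$ and $\partial_t\phi\le A\phi$ wherever $\phi>0$, then $\phi\le0$. It holds because $\partial_t\sum_x\phi_+^2\le2\sum_x\phi_+A\phi_+\le0$.

Write $v=v^\xi$, let $\cM_t(x)$ be the martingale part of $v_t(x)$, and set $Y_t:=\int_0^te^{(t-s)A}d\cM_s$. By \eqref{eq:hopf}, $v-Y$ is Lipschitz in time and
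\begin{equation}\label{eq:vY}
\partial_t(v-Y)\ge A(v-Y)-\nu,\quad\text{ with equality wherever }v>2.
\end{equation}
Indeed, the indicator in \eqref{eq:hopf} forces $\varphi(\xi_x)=\varphi(1)\le2$. Let $T$ be the first time at which $\max_xe^{\alpha\eta^\xi_t(x)}>2\mu$. Up to and including time $T$, the jumps of $v$ are bounded by $5\mu$. Lemma \ref{lem:convol}, applied to the stopped martingales, shows that $|Y|\le z$ on $[0,\min(t_1,T)]$ with probability at least $1-N^{-5}$. We work on this event and on this time interval.

For (i), let $\phi:=v-Y-\bar v-z-2$. Where $\phi>0$ we have $v>2$, so that $\partial_t\phi\le A\phi$ by \eqref{eq:vY} and $A\ind\le0$. Hence $v\le\bar v+2z+2\le\bar v+3z$. For (ii), let $\phi:=\underline v-(v-Y)-L-z$. Where $\phi>0$ we have $\underline v>L$, because $v\ge0$, and we conclude in the same way.

It remains to see that $T>t_1$. Applying (i) to the constant $\bar v=\max_xv_0(x)$, we find that at time $\min(t_1,T)$ we have $e^{\alpha\eta^\xi}=1+\alpha v\le\mu+3\alpha z<2\mu$.
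\end{proof}

For $\alpha>0$, a barrier which satisfies the assumptions of (i) is
\begin{equation}\label{eq:flat}
\bar v_t(x):=\alpha^{-1}\big(\mu e^{-\varrho t}-1\big)_+.
\end{equation}

\subsection{The hydrodynamic limit}

\begin{proposition}\label{prop:hydro}
Let $\beta>0$. When $\kappa\to0$, $U^\kappa$ converges locally uniformly to a continuous function $U\ge0$, and we have $0<\tau(\beta)\le1/\beta$. If $\alpha N\to\beta$, then for every $T>0$
$$\sup_{t\le T}\max_x\big|N^{-1}v^\wedge_{tN^2}(x)-U(t,x/N)\big|\longrightarrow0\quad\text{ in probability.}$$
\end{proposition}

\begin{proof}
Take any sequence with $\alpha N\to\beta$. Let $v^\kappa$ be the solution of
$$\partial_tv^\kappa=Av^\kappa-\nu\chi\big(v^\kappa/(\kappa N)\big),\qquad v_0^\kappa=v_0^\wedge.$$
It is nonnegative by the maximum principle. It satisfies the assumptions of both parts of Proposition \ref{prop:compare}, with $L=\kappa N$. As $\mu$ is bounded, we have w.h.p.
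\begin{equation}\label{eq:close}
|v^\wedge-v^\kappa|\le\kappa N+o(N)\quad\text{ on }[0,TN^2].
\end{equation}

Let $(S_t)$ be the semigroup of $\frac12(\partial_x^2-\beta^2)$ on the space $C_0$ of continuous functions on $[0,1]$ which vanish at both ends. For $g\in C_0$, the difference between $e^{tN^2A}[g(\cdot/N)](x)$ and $S_tg(x/N)$ tends to zero, uniformly in $x$ and $t\le T$. This is explicit for $g=\sin(j\pi\cdot)$. Since both semigroups are contractions for the supremum norm, it extends to $C_0$ and is uniform over compact sets. We apply it to $U^\kappa(0,\cdot)$ and to the compact family $\chi(U^\kappa(s,\cdot)/\kappa)$, $s\le T$. As $N\nu\to\beta/2$ and $\chi$ is Lipschitz, Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{eq:scheme}
\lim_{N\to\infty}\sup_{t\le T}\max_x\big|N^{-1}v^\kappa_{tN^2}(x)-U^\kappa(t,x/N)\big|=0.
\end{equation}

By \eqref{eq:close} and \eqref{eq:scheme} we have $|U^\kappa-U^{\kappa'}|\le\kappa+\kappa'$. Thus $U$ exists, and the convergence of $v^\wedge$ follows. We have $\tau(\beta)>0$ by continuity. The barrier \eqref{eq:flat} gives $\beta U(t,x)\le(e^{\beta/2-\beta^2t/2}-1)_+$, so that $\tau(\beta)\le1/\beta$.
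\end{proof}

\section{Lower bound on the relaxation time}\label{sec:lbrel}

The lower bound is obtained by using as a test function the area below a portion of the path of length $\min(N,W^2)$.

\begin{proposition}\label{prop:lbrel}
If $W\ge W_0$ or if $V=V_\alpha$, then $\Tr^N\ge c\min(N^2,W^4)$.
\end{proposition}

\begin{proof}
Let $n$ be the largest even integer not exceeding $\min(N,W^2)$. Taking $f=\xi_2$ in the first inequality of \eqref{eq:poincare} shows that $\Tr^N\ge1$. We can thus assume that $n$ is large, and in particular that $W\ge W_0$. Set $f:=\sum_{x=1}^{n-1}\xi_x$. Since $\cE(f)\le nZ_N$, it is sufficient to prove that $\var_{\pi_N}(f)\ge cn^3$. This follows from
\begin{equation}\label{eq:twoevents}
\pi_N\big(f\le n^{3/2}/8\big)\ge c\qquad\text{ and }\qquad\pi_N\big(f\ge n^{3/2}/4\big)\ge c,
\end{equation}
which we prove assuming, by symmetry, that $V(W)\le W^{-2}$, or that $V=0$ on $\bbZ_+$ if $W=\infty$.

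There is a universal $M>0$ such that $|\xi_n|\le M\sqrt n$ with probability at least $1/2$. This is trivial if $n=N$, and follows from \eqref{eq:second} otherwise. We condition on such a value of $\xi_n$, and let $j$ be the smallest even integer which is at least $M\sqrt n$.

As $V$ is nondecreasing on $\bbZ_+$, Lemma \ref{lem:dom} shows that $(\xi_x)_{x\le n}$ is dominated by a bridge from $j$ to $j$ conditioned to be nonnegative. A Brownian bridge from $M$ to $M$ on $[0,1]$ has a positive probability of being positive with an integral smaller than $1/8$. The invariance principle gives the first bound in \eqref{eq:twoevents}.

By convexity, the increments of $V$ on $(-\infty,W/2]$ are at most $2W^{-3}\le2n^{-3/2}$. Hence $(\xi_x)_{x\le n}$ dominates a bridge from $-j$ to $-j$, tilted by $\exp(-2n^{-3/2}\sum_x\xi_x)$ and conditioned not to exceed $\sqrt n/2$. A Brownian bridge from $-M$ to $-M$ has a positive probability of staying below $1/2$ with an integral larger than $1/4$, and this remains true after tilting. The second bound follows.
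\end{proof}

\section{Upper bound on the relaxation time}\label{sec:ubrel}

\begin{proposition}\label{prop:ubrel}
If $W_0\le W<\infty$, then for every $N$ and every $f:\gO_N\to\bbR$,
$$\cE(f)\le CW^4\|\cL f\|^2.$$
As a consequence, $\Tr^N\le CW^4$.
\end{proposition}

Together with Proposition \ref{prop:lbrel} and the bound $\Tr^N\le N^2$ of Proposition \ref{prop:bochner}, this proves \eqref{eq:rel}. It also proves \eqref{eq:relwet}, except for the upper bound when $W<W_0$. In that case $\alpha\ge W_0^{-3}$. Since $s_y=(2\cosh\alpha)^{-1}$ wherever $G_yG_{y+1}\ne0$, the identity \eqref{eq:bochner} gives $\|\cL f\|^2\ge(1-1/\cosh\alpha)\cE(f)$, so that $\Tr^N\le C$. Hence Theorem \ref{th:rel} is reduced to Proposition \ref{prop:ubrel}.

\medskip

Let us explain the strategy. We have to bound $\cE(f)=\sum_y\|G_y\|^2$, and \eqref{eq:regular} controls the variations of $G_y(\zeta)$ in both $y$ and $\zeta$. On a block of length $n$, this leaves only the average of $G$ to be estimated. We do so by testing against the area of the block, which is at most of order $nW$. This is much smaller than the value $n^{3/2}$ for a free path when $n\gg W^2$, and the gain compensates for the error made by cutting the system into blocks. The argument requires the endpoints of the block to be at height $O(W)$. Since $G$ could concentrate on atypical paths, it is not enough that this is likely, and we need a functional inequality to discard the other paths.

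We fix an integer $K\ge1$, to be chosen at the end, and set
$$n:=K\ell=4KW^2,\qquad\psi(y):=\frac1n\big(\min(y,n-y)\big)_+.$$
None of the constants below depends on $K$. We state three lemmas, deduce the proposition from them, and then prove them.

\begin{lemma}\label{lem:hardy}
For $k\in\lint0,N-2-n\rint$, let $\cG_k:=\{\zeta\in\gO_{N-2}\ :\ |\zeta_k|,|\zeta_{k+n}|\le15W\}$. For every $G:\gO_{N-2}\to\bbR$ we have
$$\|G\|^2\le C\ell^2\cE(G)+C\|G\ind_{\cG_k}\|^2.$$
\end{lemma}

\begin{lemma}\label{lem:block}
Let $|a|,|b|\le15W$, $f:\gO_{n+2}^{a,b}\to\bbR$ and $G_y=D_yf$. We have
$$\sum_{y=0}^{n-1}\|G_y\|^2\le Cn^2\sum_{y=0}^{n-1}\big(\cE(G_y)+\|G_{y+1}-G_y\|^2\big)+CnW^2\Big\|\sum_{y=0}^{n-1}\psi(y)P_{y+1}f\Big\|^2.$$
\end{lemma}

\begin{lemma}\label{lem:knabe}
For $f:\gO_N\to\bbR$ and $k\in\bbZ$, let $F_k:=\sum_{y=0}^{N-2}\psi(y-k)P_{y+1}f$. We have
$$\sum_{k\in\bbZ}\|F_k\|^2\le n\|\cL f\|^2+\frac1n\cE(f).$$
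\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:ubrel}]
Let $G_y=D_yf$ and $e_y:=\cE(G_y)+\|G_{y+1}-G_y\|^2$. By \eqref{eq:regular} we have $\sum_ye_y\le12\|\cL f\|^2$.

Take $k\in\lint0,N-2-n\rint$ and fix the two outer portions $(\zeta_x)_{x\le k}$ and $(\zeta_x)_{x\ge k+n}$ of a path in $\cG_k$. Let $a=\zeta_k$ and $b=\zeta_{k+n}$. Joining the two portions by an element of $\gO_n^{a,b}$ gives a path of $\gO_{N-2}$, and joining them by an element of $\gO_{n+2}^{a,b}$ gives a path of $\gO_N$. In both cases the weight is that of the middle portion multiplied by the same factor. For $y\in\lint k,k+n\rint$, the operators $D_y$ and $P_{y+1}$ only act on the middle portion. We can thus apply Lemma \ref{lem:block} and sum over the outer portions, which gives
$$\sum_{y=k}^{k+n-1}\|G_y\ind_{\cG_k}\|^2\le Cn^2\sum_{y=k}^{k+n-1}e_y+CnW^2\|F_k\|^2.$$
By Lemma \ref{lem:hardy} and since $\ell\le n$, the same inequality holds without the indicator.

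We sum over $k$ and divide by $n$. Each $y$ belongs to at most $n$ of the blocks, and to exactly $n$ of them if $y\in\lint n-1,N-2-n\rint$. Lemma \ref{lem:knabe} yields
$$\sum_{y=n-1}^{N-2-n}\|G_y\|^2\le Cn^2\|\cL f\|^2+CW^2\Big(n\|\cL f\|^2+\frac1n\cE(f)\Big).$$
There are at most $2n$ other values of $y$, and they lie within distance $n$ of $-1$ or of $N-1$. As $G_{-1}=G_{N-1}=0$, the first bound in \eqref{eq:regular} shows that they satisfy $\|G_y\|^2\le4n\|\cL f\|^2$. Altogether, by \eqref{eq:isom},
$$\cE(f)\le Cn^2\|\cL f\|^2+\frac CK\cE(f).$$
We conclude by choosing $K:=\lceil2C\rceil$.
\end{proof}

\subsection{Discarding high boundary values}

We turn the drift condition \eqref{eq:drift} into a functional inequality by the Lyapunov function argument of \cite{BBCG08}, applied to a block dynamics.

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
Let $x_j:=k+j\ell$, where $j$ ranges over the integers such that $x_j\in\lint0,N-2\rint$. We set
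$$\Psi:=\sum_j\lambda_j\Phi_{x_j},\qquad\lambda_j:=2^{-|j|}+2^{-|j-K|}.$$
We have $\lambda_{j\pm1}\le2\lambda_j$ and $\sum_j\lambda_j\le6$, and $Q_{x_j}\Phi_{x_i}=\Phi_{x_i}$ for $i\ne j$. Hence \eqref{eq:drift} with $M=1$ gives
$$\sum_j(\Psi-Q_{x_j}\Psi)=\sum_j\lambda_j(\Phi_{x_j}-Q_{x_j}\Phi_{x_j})\ge\frac34\Psi-e^{12}.$$
We always have $\Psi\ge1$, and outside of $\cG_k$ we have $\Psi\ge\cosh(15)\ge4e^{12}$. Therefore
\begin{equation}\label{eq:lyap}
\sum_j\Big(1-\frac{Q_{x_j}\Psi}\Psi\Big)\ge\frac12-e^{12}\ind_{\cG_k}.
\end{equation}

By the Cauchy--Schwarz inequality, $(Q_xG)^2\le Q_x(G^2/\Psi)\,Q_x\Psi$. Thus
$$\Big\langle G^2,1-\frac{Q_x\Psi}\Psi\Big\rangle\le\|G\|^2-\|Q_xG\|^2=\|G-Q_xG\|^2\le4\ell^2\sum_{|y-x|<\ell}\|P_yG\|^2.$$
In the last step we used that, by Proposition \ref{prop:bochner}, a block of length at most $2\ell$ has relaxation time at most $4\ell^2$ whatever its boundary values. We sum this over $x=x_j$. Each $y$ appears at most twice, so \eqref{eq:lyap} gives $\frac12\|G\|^2-e^{12}\|G\ind_{\cG_k}\|^2\le8\ell^2\cE(G)$.
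\end{proof}

\subsection{The estimate in one block}

Testing against a linear function in order to control the mean of a gradient is a familiar step in the $L^2$ method for log-concave measures, see for instance \cite{BC13}.

\begin{proof}[Proof of Lemma \ref{lem:block}]
We write $Z:=Z_n^{a,b}$ and $\pi:=\pi_n^{a,b}$, and set
$$\Sigma:=\sum_{y=0}^{n-1}\big(\cE(G_y)+\|G_{y+1}-G_y\|^2\big),\qquad F:=\sum_{y=0}^{n-1}\psi(y)P_{y+1}f,\qquad g:=\pi(G_0).$$
By Proposition \ref{prop:bochner} we have $\|G_y-\pi(G_y)\|^2\le n^2\cE(G_y)$. By the Cauchy--Schwarz inequality we have $Z(\pi(G_y)-g)^2\le n\sum_{z=0}^{n-1}\|G_{z+1}-G_z\|^2$. Hence
\begin{equation}\label{eq:osc}
\sum_{y=0}^{n-1}\|G_y-g\|^2\le2n^2\Sigma,
\end{equation}
and it remains to bound $nZg^2$.

Let $\cA(\xi):=\sum_x\xi_x$ be the area function on $\gO_{n+2}^{a,b}$. By \eqref{eq:second} with $M=15$ and Lemma \ref{lem:corners},
$$\|\cA\|^2\le CZ_{n+2}^{a,b}\,n^2W^2\le CZn^2W^2.$$
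We have $D_y\cA=2\sqrt{m(\zeta_y)}$. Polarizing \eqref{eq:isom}, we obtain
$$\frac12\langle F,\cA\rangle=gZ\sum_y\psi(y)\,\pi\Big(\sqrt{m(\zeta_y)}\Big)+\sum_y\psi(y)\Big\langle G_y-g,\sqrt{m(\zeta_y)}\Big\rangle.$$
The first sum is at least $cn$ by Lemma \ref{lem:corners}, since $\psi\ge1/4$ on $\lint n/4,3n/4\rint$. As $\psi\le1$ and $m\le1$, \eqref{eq:osc} shows that the second sum is at most $\sqrt{2Zn^3\Sigma}$ in absolute value. Therefore
$$cnZ|g|\le C\sqrt Z\,nW\|F\|+\sqrt{2Zn^3\Sigma}.$$
This gives $nZg^2\le CnW^2\|F\|^2+Cn^2\Sigma$, as required.
\end{proof}

\subsection{Summing over blocks}

The last lemma is the computation which underlies Knabe's criterion for quantum spin chains \cite{Kna88}, with slowly varying weights as in \cite{GM16}.

\begin{proof}[Proof of Lemma \ref{lem:knabe}]
Let $\Gamma(j):=\sum_{i\in\bbZ}\psi(i)\psi(i+j)$. We have $\Gamma(j)\le\Gamma(0)\le n$ and
$$\Gamma(0)-\Gamma(\pm1)=\frac12\sum_i\big(\psi(i+1)-\psi(i)\big)^2=\frac1{2n}.$$
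Expanding the squares, we find
$$\Gamma(0)\|\cL f\|^2-\sum_k\|F_k\|^2=\sum_{x,x'}\big(\Gamma(0)-\Gamma(x-x')\big)\langle P_xf,P_{x'}f\rangle.$$
The terms with $|x-x'|\ge2$ are nonnegative by \eqref{eq:far}. The other ones add up to $n^{-1}\sum_x\langle P_xf,P_{x+1}f\rangle\ge-n^{-1}\cE(f)$.
\end{proof}

\section{Lower bound on the mixing time}\label{sec:lbmix}

From now on we are in one of the three cases of Theorem \ref{th:mix}, with the notation of Section \ref{sec:hopf}. When $\alpha N\to0$, we set
$$\Lambda:=\min\big(\sqrt N,(\alpha N)^{-1}\big),\qquad t_*:=\gamma^{-1}\log\Lambda.$$
In this case $\Lambda\to\infty$ and $\gamma\sim\pi^2/(2N^2)$, so that $t_*$ is equivalent to the right-hand side of \eqref{eq:mix}. In the two other cases, we let $t_*$ be equal to that right-hand side. The observable which detects the lack of equilibrium is the maximal height.

\begin{proposition}\label{prop:lbmix}
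For every $\delta\in(0,1)$, the variable $N^{-1/2}\max_x\eta^\wedge_{(1-\delta)t_*}(x)$ tends to infinity in probability. As a consequence of \eqref{eq:eqmax}, for every $\gep\in(0,1)$ and $N$ large enough, $\Tm^N(\gep)\ge(1-\delta)t_*$.
\end{proposition}

\subsection{The case $\alpha N\to0$}

The function $\underline v_t(x):=\frac N\pi e^{-\gamma t}\sin(\pi x/N)-\nu t$ satisfies $\partial_t\underline v\le A\underline v-\nu$, and $\underline v_0(x)\le\min(x,N-x)\le v_0^\wedge(x)$. We apply Proposition \ref{prop:compare}-(ii) with $L=0$ and $t_1=N^3$. Since $\mu\le2$, we have w.h.p.
$$v^\wedge_{(1-\delta)t_*}(N/2)\ge\frac N\pi\Lambda^{\delta-1}-C\alpha N^2\log\Lambda-4\sqrt N\log^2N.$$
We have $N\Lambda^{\delta-1}\ge\max(N^{(1+\delta)/2},\alpha N^2\Lambda^\delta)$. So the first term dominates the two others, and is much larger than $\sqrt N$. We conclude using $v^\wedge\le2\eta^\wedge$.\qed

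\subsection{The case $\alpha N\to\beta$}

By definition of $\tau(\beta)$, the function $U((1-\delta)\tau(\beta),\cdot)$ has a positive maximum. Since $v^\wedge\le e^\beta\eta^\wedge$, Proposition \ref{prop:hydro} shows that w.h.p.\ the maximal height at time $(1-\delta)t_*$ is of order $N$.\qed

\subsection{The case $\alpha N\to\infty$}

The path $\eta^\wedge$ lies above the free dynamics $\hat\eta$ started from $\wedge$, which is the height function of an exclusion process with $N/2$ particles and bias $p-q=\tanh\alpha$. We use the hydrodynamic limit of this process, see \cite{Lab17} and \cite[Section 3.5]{LL20}. Evaluated at the midpoint, it states that if $p-q\to0$ and $N(p-q)\to\infty$, then for every $t\in[0,1]$
$$N^{-1}\hat\eta_{tN/(p-q)}(N/2)\longrightarrow\frac{1-t}2\quad\text{ in probability,}$$
and the convergence is uniform in $t$. Hence $\eta^\wedge_{(1-\delta)t_*}(N/2)\ge\delta N/4$ w.h.p.\qed

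\section{Upper bound on the mixing time}\label{sec:ubmix}

All trajectories, including $\eta^\pi$, lie between $\eta^\vee$ and $\eta^\wedge$. The distance to equilibrium at time $t$ is thus at most $\bbP(\eta_t^\vee\ne\eta_t^\wedge)$.

\begin{proposition}\label{prop:ubmix}
For every $\delta>0$, w.h.p.\ $\eta^\vee$ and $\eta^\wedge$ have merged by time $(1+\delta)t_*$. As a consequence, for every $\gep\in(0,1)$ and $N$ large enough, $\Tm^N(\gep)\le(1+\delta)t_*$.
\end{proposition}

It is sufficient to treat the two pairs $(\eta^-,\eta^+)=(\eta^\vee,\eta^\pi)$ and $(\eta^-,\eta^+)=(\eta^\pi,\eta^\wedge)$. For either of them, we set $v^\pm:=\varphi(\eta^\pm)$ and
$$X_t:=\sum_{x=1}^{N-1}\big(v_t^+(x)-v_t^-(x)\big).$$
This weighted area vanishes when the two paths coincide, and is at least $2$ otherwise. The indicator in \eqref{eq:hopf} is a nonincreasing function of the path, so the drift of $v^+-v^-$ is at most $A(v^+-v^-)$. Hence $X$ has nonpositive drift, and $\bbE[v_t^+-v_t^-]\le e^{tA}v_0^\wedge$. As $e^{tA}$ has norm $e^{-\gamma t}$ on $\ell^2$, we obtain
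\begin{equation}\label{eq:contract}
\bbE[X_t]\le Ne^{-\gamma t}\varphi(N/2)\le N^2e^{\alpha N/2-\gamma t}.
\end{equation}
This is enough when the field is strong. In general we need two more estimates, which are proved in Sections \ref{sec:descent} and \ref{sec:merge}. The first one says that the maximum falls at speed at least $(1-o(1))\alpha/2$, almost down to the equilibrium width.

\begin{lemma}\label{lem:descent}
Assume that $N^{-3/2}\le\alpha\le N^{-2/3}$ and let $\delta>0$. For $N$ large enough and every $\xi\in\gO_N$, with probability at least $1-N^{-1}$ we have
$$\max_xv_t^\xi(x)\le\alpha^{-1/3}\log^4N\quad\text{ for all }t\in\Big[\frac{2+\delta}\alpha\max_x\xi_x+\alpha^{-4/3}\log^4N,\ N^3\Big].$$
\end{lemma}

The second one says that once the paths are low, fluctuations bring the area to zero.

\begin{lemma}\label{lem:merge}
Let $s\ge0$ and $B,R\ge1$ depend on $N$ and satisfy $s+BR\log^3N\le N^3$. Assume that w.h.p.\ $X_s\le B$ and $\max_xv_t^\wedge(x)\le R$ for all $t\in[s,N^3]$. Then w.h.p.\ $X$ vanishes at time $s+BR\log^3N$.
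\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:ubmix}]
We fix $\delta\in(0,1)$ and first combine the two lemmas. Assume that $N^{-3/2}\le\alpha\le N^{-2/3}$, and that w.h.p.\ $\max_x\eta_s^\wedge(x)\le H$, for some $s\le N^{5/2}$ and $H\le N$. We apply Lemma \ref{lem:descent} from time $s$, and then Lemma \ref{lem:merge} with $R=\alpha^{-1/3}\log^4N$ and $B=NR$. As $\alpha^{-2/3}\le N$, we find that w.h.p.\ merging occurs before time
\begin{equation}\label{eq:finish}
s+(2+\delta)H/\alpha+2N\alpha^{-2/3}\log^{11}N.
\end{equation}
By extracting subsequences, we may assume that one of the cases below holds for all $N$.

\smallskip

\emph{The case $\alpha N\to\infty$.} If $\alpha>N^{-2/3}$, then the right-hand side of \eqref{eq:contract} at time $(1+\delta)N/\alpha$ tends to zero, because $\gamma\ge\varrho\sim\alpha^2/2$. We conclude by Markov's inequality. If $\alpha\le N^{-2/3}$, we use \eqref{eq:finish} with $s=0$ and $H=N/2$. The last term is then $o(N/\alpha)$.

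\smallskip

\emph{The case $\alpha N\to\beta$.} By continuity we have $U(\tau(\beta),\cdot)\equiv0$. By Proposition \ref{prop:hydro}, we can use \eqref{eq:finish} with $s=t_*$ and $H=\delta'N$, for any fixed $\delta'>0$. The resulting time is at most $t_*+(3\delta'/\beta+o(1))N^2$.

\smallskip

\emph{The case $\alpha N\to0$.} We have $v_0^\wedge(x)\le2\min(x,N-x)\le N\sin(\pi x/N)$. Proposition \ref{prop:compare}-(i) with $\bar v_t(x)=Ne^{-\gamma t}\sin(\pi x/N)$ shows that w.h.p.
\begin{equation}\label{eq:sine}
\max_xv_t^\wedge(x)\le Ne^{-\gamma t}+6\sqrt N\log^2N\qquad\text{ for all }t\le N^3.
\end{equation}
Suppose that $\alpha\ge N^{-3/2}\log^{20}N$. Then $\Lambda=(\alpha N)^{-1}$, and by \eqref{eq:sine} we can use \eqref{eq:finish} with $s=t_*$ and $H=2\alpha N^2$. The resulting time is $t_*+O(N^2)=(1+o(1))t_*$.

Suppose finally that $\alpha<N^{-3/2}\log^{20}N$. Then $t_*\sim(2\gamma)^{-1}\log N$, and we set $s:=(1+\delta/2)(2\gamma)^{-1}\log N$. By \eqref{eq:contract} we have $\bbE[X_s]\le2N^{3/2-\delta/4}$. Together with \eqref{eq:sine}, this allows us to apply Lemma \ref{lem:merge} with $B=N^{3/2-\delta/8}$ and $R=7\sqrt N\log^2N$. The additional time $BR\log^3N$ is $o(N^2)$.
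\end{proof}

\subsection{The descent towards the wall}\label{sec:descent}

The error term in Proposition \ref{prop:compare} is proportional to $\mu$, which can be very large. For this reason we apply the proposition on short time intervals, during which $\mu$ hardly changes.

\begin{proof}[Proof of Lemma \ref{lem:descent}]
Let $H_t:=\max_x\eta_t^\xi(x)$ and $t_1:=\alpha^{-4/3}\log^4N$. By Proposition \ref{prop:compare}-(i) with the barrier \eqref{eq:flat}, with probability at least $1-N^{-5}$ we have
$$e^{\alpha H_t}\le\max(\mu e^{-\varrho t},1)+3\mu\alpha^{2/3}\log^3N\qquad\text{ for all }t\le t_1.$$
Since $\varrho t_1\to0$, we have $\mu\le2\max(\mu e^{-\varrho t},1)$. Taking logarithms, we obtain
\begin{equation}\label{eq:step}
H_t\le(H_0-\nu t)_++E\quad\text{ for all }t\le t_1,\qquad E:=6\alpha^{-1/3}\log^3N.
\end{equation}
Note that $E=o(\nu t_1)$. By the Markov property and a union bound, with probability at least $1-N^{-1}$ the analogue of \eqref{eq:step} holds on all the intervals $[it_1,(i+1)t_1]$ with $it_1\le N^3$. By induction,
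$$H_{it_1}\le\max\big(H_0-i(\nu t_1-E),E\big).$$
Hence $H_t\le2E$ for all $t\le N^3$ larger than
$$\Big\lceil\frac{H_0}{\nu t_1-E}\Big\rceil t_1\le\frac{(2+\delta)H_0}\alpha+t_1.$$
As $\alpha E\to0$, we have $\varphi(2E)\le4E\le\alpha^{-1/3}\log^4N$.
\end{proof}

\subsection{The merging time}\label{sec:merge}

We bound the jump rate of the area from below in terms of the area itself, the maximal height and the longest monotone stretch of the stationary path. This technique is due to Labb\'e and Lacoin \cite{LL20}, and was used in the presence of a wall in \cite{Yan21}.

\begin{proof}[Proof of Lemma \ref{lem:merge}]
Let $k:=\lceil\log^2N\rceil$. We call a path \emph{regular} if it does not have $k$ consecutive steps in the same direction. We first show that w.h.p.\ $\eta_t^\pi$ is regular for all $t\le N^3$.

There are $\frac{h+1}{i+1}\binom{i+1}{(i-h)/2}$ nonnegative paths of length $i$ from $h$ to $0$. The proportion of them which start upwards is thus $\frac{(h+2)(i-h)}{2(h+1)i}\le\frac{h+2}{2(h+1)}$. By Lemma \ref{lem:dom}, this also bounds the probability under $\pi_N$ of an upward step from height $h$, given the preceding steps. So $k$ given consecutive steps all go up with probability at most $(k+1)2^{-k}$. By the symmetry $x\mapsto N-x$, the set of irregular paths has probability at most $2N(k+1)2^{-k}$. The chain $\eta^\pi$ is reversible and jumps at rate at most $N$. The expected number of its entries into this set before time $N^3$ is therefore at most $2N^5(k+1)2^{-k}$, which tends to zero.

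Now consider a time at which $\eta^\pi$ is regular and $\max_xv^\wedge(x)\le R$. Let $I$ be a maximal interval of sites on which $\eta^-<\eta^+$. The path $\eta^-$ enters $I$ with a downward step and leaves it with an upward step, so it has a local minimum in $I$. Moreover, $\eta^\pi$ has a local minimum among any $2k$ consecutive sites of $I$. The number of sites of $I$ at which one of the two paths has a local minimum is thus at least
$$\max\big(1,\lfloor|I|/(2k)\rfloor\big)\ge|I|/(4k).$$
Each of these minima is flipped at rate $q\ge1/3$. As the paths differ at that site, the flip only moves one of them, and $X$ changes by at least $2$. The paths differ at no fewer than $X/R$ sites. Hence $X$ makes jumps of amplitude at least $2$ at rate at least $X/(12kR)$.

We apply Lemma \ref{lem:extinct} from time $s$ on the event $\{X_s\le B\}$, with $\lambda=(12kR)^{-1}$, $u=\log N$ and $t=BR\log^3N$. The stopping time is the first time at which $\eta^\pi$ is irregular or $\max_xv^\wedge(x)>R$. The probability that $X$ is positive at time $s+t$ is then at most $o(1)+C(\log N)^{-1/2}$.
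\end{proof}

\appendix

\section{An extinction bound for supermartingales}

Let $(X_t)_{t\ge0}$ be a function of a continuous-time Markov chain on a finite set. We assume that it takes its values in $\{0\}\cup[2,\infty)$ and has nonpositive drift. In particular, $0$ is absorbing.

\begin{lemma}\label{lem:extinct}
Assume that $X_0\le B$ and that, before a stopping time $T$, the process $X$ makes jumps of amplitude at least $2$ at rate at least $\lambda X$. For all $u\ge1$ and $t>0$ we have
$$\bbP(X_t>0,\ T>t)\le\frac1u+\frac{4B\sqrt u}{\lambda t}.$$
\end{lemma}

\begin{proof}
For $x\ge2$ and $x'\ge0$ we have
$$\sqrt{x'}-\sqrt x=\frac{x'-x}{2\sqrt x}-\frac{(\sqrt{x'}-\sqrt x)^2}{2\sqrt x},$$
and $|\sqrt{x'}-\sqrt x|\ge(2x)^{-1/2}$ if $|x'-x|\ge2$. Let $T'$ be the minimum of $T$ and of the exit time of $X$ from $(0,uB)$. Before $T'$, the drift of $\sqrt X$ is at most $-\lambda/(4\sqrt X)\le-\lambda/(4\sqrt{uB})$. By optional stopping, $\bbE[T']\le4B\sqrt u/\lambda$. On the other hand, the nonnegative supermartingale $X$ reaches $[uB,\infty)$ with probability at most $1/u$. We conclude by Markov's inequality.
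\end{proof}

\section{A maximal estimate for the stochastic convolution}

Let $\cM_t(x)$, $x\in\lint1,N-1\rint$, be compensated pure jump martingales without common jumps. We assume that each of them jumps at rate at most one, with an amplitude at most $J$. We set $Y_t:=\int_0^te^{(t-s)A}d\cM_s$, where $A$ is the matrix of Section \ref{sec:hopf}.

\begin{lemma}\label{lem:convol}
Let $t_1\in[1,N^3]$ and $\Theta:=\min(t_1^{1/4},\sqrt N)$. If $N$ is larger than a universal constant, then
$$\bbP\Big(\sup_{t\le t_1}\max_x|Y_t(x)|>\tfrac15J\Theta\log^2N\Big)\le N^{-5}.$$
\end{lemma}

\begin{proof}
The matrices $e^{tA}$ are symmetric and substochastic. Fix $x$ and $t\le t_1$, and consider the martingale $\mathcal N_s:=\int_0^s\big(e^{(t-s')A}d\cM_{s'}\big)(x)$, $s\le t$, whose final value is $Y_t(x)$. Its jumps are bounded by $J$. As $\gamma_j\ge j^2/N^2$, its predictable bracket is at most
$$J^2\int_0^{t_1}e^{2sA}(x,x)\,ds\le\frac{2J^2}N\sum_{j\ge1}\min\Big(t_1,\frac{N^2}{j^2}\Big)\le CJ^2\Theta^2.$$
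Since $e^u-1-u\le u^2$ on $[-1,1]$, the process $\exp(\theta\mathcal N_s-\theta^2\langle\mathcal N\rangle_s)$ is a supermartingale for $\theta=\pm(J\Theta)^{-1}$. Hence
$$\bbP\big(|Y_t(x)|>\tfrac1{10}J\Theta\log^2N\big)\le Ce^{-(\log N)^2/10}.$$
We take a union bound over $x$ and over the integers $t\le t_1$.

For $t\in[i,i+1]$ with $i$ an integer, we have $Y_t=e^{(t-i)A}Y_i+\int_i^te^{(t-s)A}d\cM_s$. The matrix $A+\mathrm{Id}$ has nonnegative entries, so $e^{sA}\le e\cdot e^A$ entrywise for $s\in[0,1]$. The integral is therefore bounded by $eJ(1+n_i)$, where $n_i$ is the largest number of jumps made by a coordinate during $[i,i+1]$. Each of these numbers is dominated by a Poisson variable of mean one. So $\max_{i\le t_1}n_i\le\log N$ outside of an event whose probability decays faster than any power of $N$, and the result follows.
\end{proof}

\end{document}
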